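# A short proof of the classification of additive actions on quadrics of corank two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yingqi Liu classified the additive actions on a quadric of corank two that do not fix its singular line pointwise. We give a short proof of this classification. One associativity identity reduces the problem to a pair of symmetric bilinear forms. Witt's extension theorem then shows that each step of Liu's reduction procedure can be reversed, and the normal forms follow as a corollary. We also treat dimensions three and four, where we make two corrections to the original list.

## 1. Introduction

We work over an algebraically closed field $\mathbb K$ of characteristic zero. An *additive action* on an irreducible $n$-dimensional variety $X\subset\mathbb P^m$ is an effective action of $\mathbb G_a^n$ on $\mathbb P^m$ that preserves $X$ and has an open orbit in $X$. Two actions are *equivalent* if a projective isomorphism identifies the varieties and the acting groups. The *boundary* is the complement of the open orbit in $X$, and $l$ denotes the largest dimension of an orbit in the boundary.

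Hassett and Tschinkel [HT] translated additive actions into local algebras. Sharoiko [Sh] proved that a smooth quadric has a unique additive action, and Arzhantsev and Popovskiy [AP] classified the actions in corank one. In corank two, Shafarevich [Sf] listed the actions in dimension three and found an infinite family in dimension four. Liu [L, Theorems 1.8 and 1.9] classified the actions in corank two with unfixed singularities in every dimension. I know of no other proof of Liu's theorem. For a survey, see [AZ].

From now on $Q\subset\mathbb P^{n+1}$ is an irreducible quadric of corank two, so $n\ge3$. An *action on $Q$* means an additive action that does not fix $\operatorname{Sing}Q$ pointwise. We call it *ordinary* if it fixes a smooth point of $Q$, and *exceptional* otherwise.

### Liu's reduction

For an additive action on $X$, let $K(X)$ be the singular locus if $X$ is a quadric, and the boundary if $X$ is a projective space.

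Put $G_0=\mathbb G_a^n$ and $Q_0=Q$, and fix a point $o$ of the open orbit. Let $G_{k+1}\subset G_k$ be the pointwise stabilizer of $K(Q_k)$. Let $Q_{k+1}=\overline{G_{k+1}o}$, regarded inside its linear span. We shall see that it is a quadric or a projective space. At stage $k=0,1,\dots$, apply the first applicable rule:

1. If $G_k$ fixes $K(Q_k)$ pointwise, stop with output $(x,t)=(A,k)$.
2. If $K(Q_k)\not\subset K(Q_{k+1})$, stop with output $(B,k+1)$.
3. If $K(Q_k)=K(Q_{k+1})$, stop with output $(C,k+1)$.
4. Go to stage $k+1$.

We call $(G_t,Q_t)$ the *terminal action*. Since $G_0$ is commutative, the choice of $o$ does not matter up to equivalence.

Finally, let $\rho$ be an additive action on a quadric in $\mathbb P(V)$, whose boundary is cut out by the linear form $v\mapsto v_0$. For $r\ge0$, its *trivial extension* to the cone in $\mathbb P(V\oplus\mathbb K^r)$ is the action of [L, Definition 1.3]:
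$$(a,h)\cdot[v:y]=[\rho(a)v:y+v_0h],\qquad h\in\mathbb G_a^r .$$

### Results

**Theorem 1.** *If $n\ge5$, every action on $Q$ is ordinary. For ordinary actions with $n\ge4$, the following hold.*

*(i) The terminal action is either an action on a projective space with pointwise fixed boundary, or a trivial extension of an action on a quadric of corank one.*

*(ii) We have $l\in\{2,3\}$, and $Q_{k+1}$ has codimension one in $Q_k$ for all $k<t$.*

*(iii) Two actions of the same dimension are equivalent if and only if they have the same $l$ and equivalent terminal actions. They then also have the same output $(x,t)$.*

To list the actions we use pairs $(R,W)$, where $R$ is a finite-dimensional commutative local algebra and $W$ is a subspace of its maximal ideal $\mathfrak m$ that generates $R$. The group $\exp W$ acts on $\mathbb P(R)$, and $X$ is the closure of the orbit of $[1]$.

Choose $x\in\{A,B,C\}$, integers $t\ge1$ and $p\ge0$, a symmetric $p\times p$ matrix $\Lambda$, and $\delta\in\{0,1\}$. We require $\delta=0$ if $(x,t)=(B,1)$. Put $s=t$ if $x=A$, and $s=t-1$ otherwise. Let $W$ have the basis
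$$z,\quad g_0,\dots,g_s,\quad f_1,\dots,f_s,\quad e_1,\dots,e_p,\quad\text{and also } f_{s+1}\text{ if }x=C .$$
Let $\mathfrak m=W\oplus\mathbb Kb$. Writing $I$ for the identity matrix, set
$$g_{i-1}f_i=z,\qquad f_ig_i=b,\qquad e_ie_j=I_{ij}b+\Lambda_{ij}z$$
whenever the factors exist, and set
$$g_s^2=z\ \text{ if }x=B,\qquad f_{s+1}^2=b\ \text{ if }x=C .$$
Set all other products of basis vectors of $\mathfrak m$ equal to zero. Finally, if $\delta=1$, add $g_0$ to $f_1^2$. Call the resulting pair $M(x,t,\Lambda,\delta)$. Its dimension $n=\dim W$ is
$$2t+p+2\quad(x=A),\qquad 2t+p\quad(x=B),\qquad 2t+p+1\quad(x=C).\tag{1}$$

**Theorem 2.** *For every $n\ge3$, the ordinary actions on $Q$ are exactly the models $M(x,t,\Lambda,\delta)$ of dimension $n$. A model has output $(x,t)$, and its terminal variety is a projective space if and only if $p=0$. Two models of the same dimension are equivalent if and only if they have the same $x,t,\delta$ and*
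$$\tilde\Lambda=O^{\mathsf T}(a\Lambda+hI)O$$
*for some orthogonal matrix $O$, some $a\in\mathbb K^\times$ and some $h\in\mathbb K$.*

This gives Liu's eight types. Types $B_0$ and $C_0$ are the outputs $(B,1)$ and $(C,1)$. The remaining models have type $A_1$, $B_1$ or $C_1$ if $p=0$, and type $A_2$, $B_2$ or $C_2$ if $p>0$.

**Theorem 3.** *For $n=3$ there are three ordinary actions: one of type $B_0$ and two of type $C_0$. For $n=4$ there are nine: three of type $B_0$ and two of each of the types $C_0,A_1,B_1$. The exceptional actions are listed without repetition below.*

| $n$ | $R$ | basis of $W$ | parameter |
|---|---|---|---|
| 3 | $\mathbb K[e]/(e^5)$ | $e,\ e^3,\ e^4$ | none |
| 3 | $\mathbb K[e,g]/(eg,\ g^2-e^3)$ | $e,\ g,\ e^3$ | none |
| 4 | $\mathbb K[e,f]/(f^2-\lambda ef-e^2,\ e^2f)$ | $e,\ f,\ ef,\ ef^2$ | $\lambda\in\mathbb K$ up to sign |
| 4 | $\mathbb K[e,f]/(f^2-\lambda e^2,\ e^3)$ | $e,\ f,\ e^2,\ e^2f$ | $\lambda\in\{0,1\}$ |

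Grouped as in [L], these form 14 types; see the remark at the end.

### What is new

For $n\ge5$, Theorems 1 and 2 are Liu's results [L, Theorems 1.8, 1.9(a), 4.9 and Propositions 4.3, 4.5, 4.7]. The contribution here is the proof.

Liu derives the shape of the multiplication in three separate cases. Three inductive normalizations follow, each ending with a system of scaling equations. Uniqueness of the normal forms is then proved by further computation, and Theorem 1 is deduced last. We obtain the multiplication from one identity and prove Theorem 1 directly from Lemma 4, with no normalization.

The argument also shows that $x$ and $t$ are redundant in Theorem 1(iii), and that the role of the bound $n\ge5$ is to force a smooth fixed point. It corrects the list for $n\le4$ as well.

We use no result of [L], and no canonical form for pairs of bilinear forms. We use three standard facts, the first two of which are also the starting point of [L].

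* **Correspondence** ([HT, Theorem 2.14]; see [AP, §2]). The construction above gives a bijection between isomorphism classes of pairs $(R,W)$ and equivalence classes of additive actions on varieties that span their ambient space.
* **Degree** ([AS, Theorem 5.1]). If $W$ is a hyperplane in $\mathfrak m$, the degree of the hypersurface $X$ is the largest $d$ with $\mathfrak m^d\not\subset W$.
* **Witt's theorem** ([Se, Ch. IV, Theorem 3]). An isometry between subspaces of two isometric nondegenerate quadratic spaces extends to an isometry of the whole spaces.

## 2. A lemma on pairs of forms

A *pencil* is a finite-dimensional vector space $V$ with an ordered pair $(F,H)$ of symmetric bilinear forms. Isomorphisms must preserve both forms. Put
$$S(V)=\operatorname{rad}F,\qquad N(V)=\operatorname{rad}F\cap\operatorname{rad}H,\qquad V'=\{v\in V:H(v,S(V))=0\}.$$
The subspace $V'$ is a pencil under the restricted forms. Its codimension is $\dim S(V)/N(V)$, which we call the *defect* of $V$.

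We will use the following observation.

> **(N)** If $V\cong\tilde V$, then every linear bijection $N(V)\to N(\tilde V)$ extends to an isomorphism of pencils.

Indeed, keep a given isomorphism on a complement of $N(V)$ and redefine it on $N(V)$.

**Lemma 4.** *Let $V$ have defect one. Then exactly one of the following holds:*

* *(A) $S(V)$ is a hyperplane in $S(V')$, and $V'$ has defect at most one;*
* *(B) $S(V')$ is a hyperplane in $S(V)$, and $V'$ has defect zero;*
* *(C) $S(V')=S(V)$, and $V'$ has defect zero.*

*Moreover, $V$ is determined up to isomorphism by $V'$ and $\dim S(V)$.*

*Proof.* Write $S=S(V)=N(V)\oplus\mathbb Kg$ and $\ell=H(g,\cdot)\ne0$. Then $V'=\ker\ell$.

If $H(g,g)\ne0$, scale $g$ so that $H(g,g)=1$. The decomposition $V=V'\oplus\mathbb Kg$ is orthogonal for both forms. Hence $S(V')=N(V)$, case (B) holds, and $V$ is recovered from $V'$.

If $H(g,g)=0$, then $S\subset N(V')\subset S(V')$. The quotient $S(V')/S$ is the radical of the hyperplane $V'/S$ in the nondegenerate space $(V/S,F)$, so it has dimension at most one. Thus (A) or (C) holds.

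Now let $\tilde V$ be a pencil of defect one with $\tilde V'\cong V'$ and $\dim\tilde S=\dim S$. Comparing dimensions shows that it falls in the same case as $V$. Case (B) is settled, so assume that $H(g,g)=\tilde H(\tilde g,\tilde g)=0$.

By (N), there is an isomorphism $\varphi:V'\to\tilde V'$ with $\varphi(S)=\tilde S$ and $\varphi(g)=\tilde g$. The nondegenerate spaces $V/S$ and $\tilde V/\tilde S$ have the same dimension, so they are isometric. By Witt's theorem, the map $V'/S\to\tilde V'/\tilde S$ extends to an isometry between them. Lifting this isometry on one vector outside $V'$ extends $\varphi$ to a linear bijection $V\to\tilde V$ with $\varphi^*\tilde F=F$.

The symmetric form $\varphi^*\tilde H-H$ vanishes on $\ker\ell\times\ker\ell$. It therefore equals $\ell\otimes\alpha+\alpha\otimes\ell$ for some $\alpha\in V^*$. Put
$$T(v)=v+\alpha(v)g .$$
Since $g\in\operatorname{rad}F$ and $H(g,g)=0$, we have $T^*F=F$ and $T^*H=\varphi^*\tilde H$. The kernel of $T$ lies in $\mathbb Kg$, and $Tg\ne0$ because $\tilde H(\tilde g,\cdot)\ne0$. So $T$ is invertible, and $\varphi T^{-1}$ is an isomorphism of pencils. ∎

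## 3. From actions to pencils

### The dictionary

Let $(R,W)$ be any pair, $w\in W$ and $0\ne u\in R$. The element $\exp w$ is unipotent, and $\exp w-1$ is $w$ times a unit. So $\exp w$ fixes $[u]$ if and only if $wu=0$. In particular, the orbit of $[u]$ has dimension $\dim uW$, and $[u]$ is fixed if and only if $u\mathfrak m=0$.

If $W=\mathfrak m$, then $X=\mathbb P(R)$ and the boundary is $\mathbb P(\mathfrak m)$.

Suppose that $X$ is a quadric. Then $W$ is the kernel of a linear form $\pi:\mathfrak m\to\mathbb K$ with $\pi(\mathfrak m^3)=0$ and $\pi(\mathfrak m^2)\neq0$. Put $F(u,v)=\pi(uv)$ on $\mathfrak m$. Since $\mathfrak m^2\subset\operatorname{rad}F$, we can choose $b\in\operatorname{rad}F$ with $\pi(b)=1$.

For $u\in\mathfrak m$, the element $1+u$ lies in $\exp W$ exactly when $\pi(\log(1+u))=\pi(u)-\frac12F(u,u)$ vanishes. Therefore
$$X=\{[c_0+w+c_1b]: w\in W,\ 2c_0c_1=F(w,w)\},$$
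and the boundary is the section $c_0=0$. The singular locus is $\mathbb P(S)$, where $S=\operatorname{rad}(F|_W)$. Moreover,
$$\mathfrak m^2\subset\operatorname{rad}F=\mathbb Kb\oplus S,\qquad \mathfrak m\cdot\operatorname{rad}F\subset\mathfrak m^2\cap W\subset S .$$
Every element annihilating $\mathfrak m$ lies in $\operatorname{rad}F$. So there is a smooth fixed point if and only if $b$ can be chosen with $b\mathfrak m=0$.

### Associativity

For an action on $Q$, the ideal $S$ has dimension two and $\mathfrak mS\ne0$. The form $F$ has rank $n-2$. Since $\mathfrak m$ is nilpotent, $S$ has a basis $z,g$ with
$$zw=0,\qquad gw=\ell(w)z\qquad(w\in\mathfrak m),$$
where $\ell$ is a nonzero linear form. For $u,v,w\in\mathfrak m$, write
$$uv=F(u,v)b+H(u,v)z+D(u,v)g,\qquad bw=\gamma(w)g+\beta(w)z .$$
Then
$$uvw=F(u,v)\gamma(w)\,g+\big(F(u,v)\beta(w)+D(u,v)\ell(w)\big)\,z.\tag{2}$$
Both coefficients are symmetric in $u,v,w$. We use this as follows.

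> **(S)** If $\sum_iB_i(u,v)\alpha_i(w)$ is a symmetric trilinear form and the linear forms $\alpha_i$ are independent, then $\bigcap_j\ker\alpha_j\subset\operatorname{rad}B_i$ for each $i$.

To see this, take $u$ in the intersection and exchange $u$ and $w$.

**Lemma 5.** *If the action is exceptional and $n\ge4$, then $n=4$, $\gamma=0$, and $\ker\beta\cap\ker\ell=\operatorname{rad}F$.*

*Proof.* Since $F$ has rank at least two, (S) applied to the first coefficient in (2) gives $\gamma=0$. If $\beta=c\ell$, then $b-cg$ annihilates $\mathfrak m$ and the action is ordinary. So $\beta$ and $\ell$ are independent. By (S), their common kernel, of codimension two, lies in $\operatorname{rad}F$, of codimension $n-2$. ∎

This proves the first sentence of Theorem 1.

### Ordinary actions

Let the action be ordinary, and choose $b$ with $b\mathfrak m=0$. Then $\beta=\gamma=0$, so (2) and (S) give $D=\delta\,\ell\otimes\ell$ for some $\delta\in\mathbb K$. This recovers Liu's key observation [L, Proposition 3.4]. The relation $gw=\ell(w)z$ gives $\ell=H(g,\cdot)$ and $\delta\ell(g)=0$.

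Write $W=P\oplus\mathbb Kz$ with $g\in P$. Then $P$ is a pencil of dimension $n-1$ satisfying
$$S(P)=\mathbb Kg,\qquad \ell=H(g,\cdot)\ne0,\qquad\delta\ell(g)=0.\tag{3}$$
The elements $b$ and $z$ annihilate $\mathfrak m$, and
$$uv=F(u,v)b+H(u,v)z+\delta\,\ell(u)\ell(v)g\qquad(u,v\in P).\tag{4}$$

Conversely, take any data (3) with $\dim P\ge2$. Formula (4) gives $(uv)w=\delta\ell(u)\ell(v)\ell(w)z$, so it is associative. By the dictionary, it defines an ordinary action on a quadric of corank two. We denote this pair by $R(P,\delta)$.

For $\tau\ne0$, multiplying $P$ by $\tau$ and $b,z$ by $\tau^2$ gives an isomorphism $R(P,\tau\delta)\to R(P,\delta)$. So only the vanishing of $\delta$ matters. From now on we take $\delta\in\{0,1\}$. Then $\delta=\dim\mathfrak m^3$, so $\delta$ is an invariant of the action.

It follows that the isomorphism class of $R(P,\delta)$ does not depend on the scaling of $g$. It is also unchanged by a substitution
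$$(F,H)\longmapsto(cF,\ aH+hF),\qquad ac\ne0.\tag{5}$$
Indeed, replacing $z$ by $z/a$ and $b$ by $(b-hz/a)/c$ performs this substitution and multiplies $\delta$ by a nonzero scalar.

## 4. Proofs of Theorems 1 and 2

Fix an ordinary action $R(P,\delta)$ with $n\ge3$, and take $o=[1]$. Put
$$P_0=P,\qquad P_{k+1}=P_k',\qquad W_k=P_k\oplus\mathbb Kz .$$
A substitution (5) does not change the subspaces $P_k$.

**The reduction.** For $k\ge1$ we have $P_k\subset P_1=\ker\ell$, so
$$uv=F(u,v)b+H(u,v)z\qquad(u,v\in W_k).\tag{6}$$
Let $R_k$ be the subalgebra generated by $W_k$. If $F|_{W_k}=0$, then $R_k=\mathbb K\oplus W_k$, and $(R_k,W_k)$ defines a projective space. Otherwise $R_k=\mathbb K\oplus W_k\oplus\mathbb Kb$, and the pair defines a quadric. In both cases, and also for $k=0$, the dictionary identifies its locus $K$ with $\mathbb P(S(P_k)\oplus\mathbb Kz)$.

For $u\in P_k$ and $v\in S(P_k)$ we have $uv=H(u,v)z$. This follows from (6) if $k\geq1$, and from $\delta\ell(g)=0$ if $k=0$. So the pointwise stabilizer of this locus in $\exp W_k$ is $\exp W_{k+1}$. By induction, $(G_k,Q_k)$ is the action defined by $(R_k,W_k)$, and
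$$K(Q_k)=\mathbb P\big(S(P_k)\oplus\mathbb Kz\big).$$

The pencil $P$ has defect one. By Lemma 4, Liu's procedure stops at the first $t$ for which $P_t$ has defect zero. Every step before the last is in case (A), and $x$ is the case of the last step. Hence
$$\dim P_{k+1}=\dim P_k-1,\qquad\dim S(P_k)=k+1\qquad(k<t).\tag{7}$$
Also, $S(P_t)=N(P_t)$ has dimension $t+1$, $t-1$ or $t$ for $x=A$, $B$ or $C$ respectively.

**Proof of Theorem 1(i).** Write $P_t=E\oplus N$, where $N=N(P_t)$. The form $F$ is nondegenerate on $E$.

If $E=0$, then $W_t^2=0$, so $Q_t$ is a projective space with pointwise fixed boundary.

Otherwise, the algebra $R_E=\mathbb K\oplus E\oplus\langle z,b\rangle$ with the subspace $E\oplus\mathbb Kz$ defines an action on a quadric of corank one. We have $R_t=R_E\oplus N$, and $N$ annihilates the maximal ideal of $R_t$. For $w\in E\oplus\mathbb Kz$, $v\in R_E$ and $h,y\in N$, this gives
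$$\exp(w+h)(v+y)=\exp(w)v+(y+v_0h),$$
where $v_0$ is the constant term of $v$. This is the trivial extension. ∎

**Proof of Theorem 1(ii).** The codimension statement follows from (7). We show that $l=2+\delta$ when $n\ge4$.

By (4), $\mathfrak m^2\subset\langle b,z,\delta g\rangle$, so $l\le2+\delta$. Since $F$ has rank at least two, the $F$-isotropic vectors in $P\setminus\mathbb Kg$ span $P$. Choose one, $u$, with $\ell(u)=1$, and choose $v\in P$ with $F(u,v)=1$. Then $[u]$ is a boundary point. The products $ug=z$, $u^2=H(u,u)z+\delta g$ and $uv$ span $\langle b,z,\delta g\rangle$. So the orbit of $[u]$ has dimension $2+\delta$. ∎

Since $l=2+\delta$, Theorem 1(iii) is the equivalence of (a) and (b) in the next proposition. Its last sentence holds because the reduction is intrinsic.

**Proposition 6.** *For $R(P,\delta)$ and $R(\tilde P,\tilde\delta)$ with the same $n\ge3$, the following are equivalent:*

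*(a) the actions are equivalent;*

*(b) $\delta=\tilde\delta$, and the terminal actions are equivalent;*

*(c) $\delta=\tilde\delta$, and $P_t\cong\tilde P_{\tilde t}$ after a substitution (5).*

*Proof.* (a)⇒(b) holds because $\delta$ and the reduction are intrinsic.

(b)⇒(c). Consider the forms $(u,v)\mapsto\xi(uv)$ on $W_t$, for $\xi\in R_t^*$. By (6), they make up the space $\langle F,H\rangle$. Those with $\xi(W_t)=0$ make up $\langle F\rangle$. An isomorphism of the terminal pairs therefore preserves both spaces. So it pulls $(\tilde F,\tilde H)$ back to $(cF,aH+hF)$, and we can take $ac\ne0$, even if $F$ and $H$ are dependent on $W_t$.

After this substitution, $W_t\cong\tilde W_{\tilde t}$ as pencils. By (N), we may assume that $z$ maps to $\tilde z$. Passing to the quotients by these vectors gives $P_t\cong\tilde P_{\tilde t}$.

(c)⇒(a). Make the substitution on all of $P$; this does not change the action. By (7), we have $t=\tilde t$ and $\dim S(P_k)=\dim S(\tilde P_k)$ for $k<t$. Lemma 4 gives $P_k\cong\tilde P_k$ for $k=t-1,\dots,0$ in turn. Hence $R(P,\delta)\cong R(\tilde P,\tilde\delta)$. ∎

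**Proof of Theorem 2.** Each model has the form $R(P,\delta)$, where $P$ is spanned by the $g_i,f_i,e_i$ and $g=g_0$. So it is an ordinary action.

For $k\le s$, a basis of $P_k$ is obtained by deleting $f_1,\dots,f_k$, and $S(P_k)=\langle g_0,\dots,g_k\rangle$. If $x=A$, the reduction stops at $P_s$. If $x=B$ or $x=C$, one more step deletes $g_s$ or $f_{s+1}$ respectively. So the output is $(x,t)$. The pencil $P_t$ is the sum of a zero pencil and the pencil with matrices $(I,\Lambda)$. In particular, $Q_t$ is a projective space exactly when $p=0$.

Now take any ordinary action, with invariants $x,t,\delta$. Write $P_t=E\oplus N$ as above, and let $\Lambda$ be the matrix of $H$ in an $F$-orthonormal basis of $E$. If $(x,t)=(B,1)$, then $\ell(g)\ne0$ and so $\delta=0$. Thus $M(x,t,\Lambda,\delta)$ is defined. Since $\dim N$ depends only on $(x,t)$, this model has the same terminal pencil as our action. By (7) it has the same dimension, so Proposition 6 shows that the two are equivalent.

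Finally, $x,t,\delta$ are invariants. For two models sharing these invariants and $n$, condition (c) says that some pair $(cI,a\Lambda+hI)$ with $ac\ne0$ is simultaneously congruent to $(I,\tilde\Lambda)$. Multiplying the congruence matrix by $\sqrt c$ makes it orthogonal and gives the stated criterion. ∎

The criterion says that the invariant of $\Lambda$ is its Jordan form, up to a common affine change of the eigenvalues. This is classical [G, Ch. XI], and we recall why. A Jordan block is self-adjoint for the antidiagonal form, so every Jordan form is realized by a symmetric matrix. If $\Lambda$ and $\tilde\Lambda=U^{-1}\Lambda U$ are both symmetric, then $UU^{\mathsf T}$ commutes with $\Lambda$. Choose a square root $Y$ of $UU^{\mathsf T}$ that is a polynomial in $UU^{\mathsf T}$. Then $O=Y^{-1}U$ is orthogonal and $O^{\mathsf T}\Lambda O=\tilde\Lambda$.

## 5. Proof of Theorem 3

**Ordinary actions.** By (1), the possible triples $(x,t,p)$ are

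* $(B,1,1)$ and $(C,1,0)$ for $n=3$;
* $(B,1,2)$, $(C,1,1)$, $(A,1,0)$ and $(B,2,0)$ for $n=4$.

There is one class of $\Lambda$ if $p\le1$. There are three if $p=2$: zero, $\operatorname{diag}(0,1)$, and nonzero nilpotent. Both values of $\delta$ occur except for $(x,t)=(B,1)$. Theorem 2 gives the stated counts.

**Exceptional actions with $n=3$.** Write $W=\mathbb Ke\oplus S$. Then $e^2\notin W$, $e^3\in S$ and $e^2S=0$.

Suppose that $g^2=0$, so that $eg\ne0$. If $e^3\in\mathbb Kz$, then some $e^2-cg$ annihilates $W$, and the action is ordinary. So $e^3\in S\setminus\mathbb Kz$, and hence $e^4\ne0$. This gives the first row of the table.

Suppose that $g^2\ne0$. Subtracting a multiple of $g$ from $e$, we arrange $eg=0$. Then $e^3g=0$, so $e^3\in\mathbb Kz$. Also $e^3\ne0$, since otherwise $e^2$ annihilates $W$. Scaling $g$ gives $g^2=e^3$, which is the second row.

Both listed pairs have $\operatorname{rank}F=1$, $\mathfrak mS\ne0$ and $\operatorname{Ann}\mathfrak m\subset\mathfrak m^3\subset W$. So both are exceptional actions on $Q$. They are inequivalent because only the first has $\mathfrak m^4\neq0$.

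**Exceptional actions with $n=4$.** By Lemma 5, we have $S^2=0$, and $\beta,\ell$ are coordinates on the plane $W/S$. Choose $e\in W$ with $\ell(e)=0$ and $\beta(e)\ne0$. Then $eS=0$, and (2) gives
$$uve=F(u,v)\beta(e)z.\tag{8}$$

*Case 1: $F(e,e)\ne0$.* Scale $e$ and choose $f\in W$ so that $e,f$ are $F$-orthonormal. Then $y=ef$ lies in $S$, and $fy\ne0$ by (8). So $y,fy$ is a basis of $S$, and we can write $f^2-e^2=\lambda y+c\,fy$. Replacing $f$ by $f-\frac c2y$ makes $c=0$. Since $e^2f=ey=0$, we obtain the relations of the third row.

*Case 2: $F(e,e)=0$.* Choose $f\in W$ with $F(f,f)=0$ and $F(e,f)=1$. Then $y=e^2$ lies in $S$, and $fy\ne0$ by (8). Write $f^2=\lambda y+c\,fy$. The same replacement makes $c=0$, and scaling $f$ makes $\lambda\in\{0,1\}$. Since $e^3=ey=0$, we obtain the relations of the fourth row.

In both cases $e$ and $f$ generate $R$. For every $\lambda$, the two relations are coprime forms of degrees two and three. They define a complete intersection with graded pieces of dimensions $1,2,2,1$ and with $\operatorname{Ann}\mathfrak m=\mathfrak m^3$. Since $\dim R=6$, they are a presentation of $R$. Conversely, each listed pair has $\operatorname{Ann}\mathfrak m=\mathfrak m^3\subset W$, $\operatorname{rank}F=2$ and $fy\neq0$. So it is an exceptional action on $Q$.

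It remains to distinguish these pairs. On $\mathfrak m/\mathfrak m^2$, the form $F$ is intrinsic up to a scalar, and the line $\mathbb Ke=\ker\ell$ is intrinsic. They determine the case and the line $\mathbb Kf$. Since $\mathfrak m^4=0$, triple products depend only on classes modulo $\mathfrak m^2$.

In Case 1, the basis $(e,f)$ of $\mathfrak m/\mathfrak m^2$ is determined up to a common scalar and the sign of $f$. The identity $f^3=\lambda e^3$ therefore determines $\lambda$ up to sign, and $f\mapsto-f$ changes that sign. In Case 2, the identity $f^3=\lambda e^2f$ distinguishes $\lambda=0$ from $\lambda=1$. ∎

**Remark (the 14 types).** For $n=4$, the list in [L, §4.2] has a single entry for type $B_0$, a single entry for type $C_0$, and a single entry for the one-parameter family. With this grouping, Theorem 3 has five entries for $n=3$ and nine for $n=4$. This gives the 14 types of [L, Theorem 1.9(b)].

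The list in the arXiv version needs two corrections, which leave the total unchanged.

* Its entry for $n=3$ with relations $\mu_2^2=\mu_1$, $\mu_2e=0$, $e^3=\mu_2$ must be removed. These relations force $\mu_1=\mu_2e^3=0$.
* The model of type $A_1$ with $n=4$ and $\delta=1$ must be added. It is $R=\mathbb K[e,f]/(e^2,ef^2,f^4)$ with $W=\langle e,f,f^2,f^3\rangle$. It has $\dim\mathfrak m^2=3$ and $W_1^2=0$, and no four-dimensional entry in that list has both properties.

**Origins of the ideas.** Encoding the multiplication by bilinear forms comes from [AP]. The reduction procedure and the models are Liu's. The chain formed by the $f_i$ and $g_i$ is a block from the Kronecker–Weierstrass theory of pencils [G, Ch. XII]: a singular block for $x=A$, and a Jordan block at infinity of odd or even size for $x=B$ or $x=C$. That theory suggested Lemma 4. Removing the degenerate part of a form one step at a time is also the idea of the regularization algorithm in [HS].
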